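# On back-reacting M-9-branes and their local supersymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** An action for the M-9-brane coupled to massive eleven-dimensional supergravity is constructed to all orders in the brane tension, for any mass matrix. It is gauge invariant without dual potentials, and it is locally supersymmetric to lowest order in the fermions. The known M-9-brane action is its term linear in the tension.

## 1. Introduction

The superalgebra of M-theory allows a 9-brane [1], which is expected to become the D-8-brane on a circle. The D-8-brane is a domain wall across which the mass parameter of Romans' supergravity [2] jumps, but covariant eleven-dimensional (11D) supergravity admits no such parameter [3]. The massive 11D theory [4] evades this by assuming a Killing isometry. It has been extended to $n$ commuting Killing vectors and a symmetric mass matrix $Q$ [5,6], in which case it reduces to gauged supergravities.

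For $n=1$ the bosonic worldvolume action of the M-9-brane is known. Its kinetic term was given in [7]. Sato [8] constructed its Wess-Zumino (WZ) term and showed that it reduces to those of the D-8-brane and the NS-9A-brane.

That action, however, describes a test brane. Its gauge invariance relies on dual potentials, whose transformations are fixed through on-shell duality relations (see also [9]). An M-9-brane of finite tension separates two theories with different gauge transformations and different supersymmetry rules, and the field strengths are discontinuous exactly where it sits. The fermionic sector is incomplete even in the bulk. A gravitino variation was proposed in [10] and matched to known theories for $n=1,2$, but we know of no fermionic action or proof of supersymmetry for general $n$.

There are several partial treatments of back-reaction in ten dimensions. Moving D-8-branes without a gauge field were studied as thin walls in [11]. The supersymmetric action of [12] has branes at orbifold fixed points, without worldvolume excitations. The action of [13] includes the worldvolume gauge field, but it is bosonic and extends that field over an auxiliary Dirac brane. Junction conditions with flux have been analysed for particular families of supersymmetric solutions [14].

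The purpose of this work is to give *a local action for the coupled bulk and M-9-brane which is exact in the tension, gauge invariant and locally supersymmetric, for arbitrary $n$, $Q$ and worldvolume flux*. We use the idea of [15] that, when the worldvolume fermions are gauged away, $\kappa$-symmetry appears as the half of local supersymmetry that survives on the brane. Throughout, actions are kept to second order in the fermions and their variations to first order.

We proceed as follows. First, we prove that the massive 11D theory is supersymmetric for every $Q$. Then we construct the coupled action and prove its gauge invariance. Next, we derive the junction conditions, prove local supersymmetry, and show that it fixes the brane action uniquely. Finally, we give exact multi-brane solutions, reduce to ten dimensions, and recover the action of [7,8].

## 2. The exact M-9-brane action and its dimensional reduction

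### 2.1 The massive 11D theory and its supersymmetry

We set $16\pi G_N=1$, use a mostly plus metric and omit wedge symbols. Lorentz indices are $a,b,\dots$, with ${\rm vol}=e^0e^1\cdots e^{10}$, $\gamma_{01\cdots 10}=1$ and $\alpha\,{*\alpha}=|\alpha|^2{\rm vol}$. For a $p$-form we write $\gamma(\alpha)=\frac1{p!}\alpha_{a_1\dots a_p}\gamma^{a_1\dots a_p}$. A Majorana bilinear of rank $p$ is even under exchange of its spinors for $p=0,3,4$ and odd for $p=1,2,5$.

All fields, frames and parameters are invariant under a torus with spacelike orbits, generated by vectors $k_I$, $I=1,\dots,n$. Let $\iota_I$ be contraction with $k_I$. The massive structure of [4–6] can be encoded in the bracket

$$\{\alpha,\beta\}=(-1)^{|\alpha|+1}Q^{IJ}\,\iota_I\alpha\,\iota_J\beta .\tag{1}$$

On invariant forms $d$ and the $\iota_I$ anticommute. Hence (1) is a graded Poisson bracket of degree $-2$, and $d$ and $\iota_I$ are derivations of it. For the 3-form $C$ put

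$$\Lambda=\tfrac12\{C,C\},\qquad G=dC+\Lambda,\qquad D=d+\{C,\cdot\}.\tag{2}$$

Then $DG=0$ and $D^2=\{G,\cdot\}$. The gauge transformations, with 2-form parameter $\chi$, are

$$\delta C=D\chi,\qquad \delta\alpha=-\{\chi,\alpha\},\tag{3}$$

where $\alpha$ is the frame $e^a$ or the gravitino $\psi$. The forms $G$ and $D\alpha$ transform like $\alpha$, and we call such forms covariant. Their frame components are gauge invariant.

We shall use two facts about $p$-forms on an invariant manifold of dimension $p$, which will be spacetime or the brane. Both hold because $(p+1)$-forms vanish there.

(i) A bracket of degree $p$ vanishes, since it equals $\pm Q^{IJ}\iota_I(\alpha\,\iota_J\beta)$. So $D=d$ on $(p-1)$-forms, and covariant $p$-forms are gauge invariant.

(ii) If $\iota_kA=1$ for a 1-form $A$ and a combination $k$ of the $k_I$, every $p$-form obeys $\alpha=A\,\iota_k\alpha$.

The spin connection, its curvature and a gauge invariant mass tensor are defined by

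$$De^a+\Omega^a{}_be^b=0,\qquad R^{ab}=D\Omega^{ab}+\Omega^a{}_c\Omega^{cb},\qquad M^{ab}=Q^{IJ}k_I^ak_J^b .\tag{4}$$

Write $\mu=M^a{}_a$ and $\nabla=d+\Omega$. We take the Lagrangian

$$L_Q=\big(R-V-\bar\psi_a\mathcal R^a(\psi)\big){\rm vol}-\tfrac12G\,{*G}-\tfrac16\,{\rm CS},\tag{5}$$

where

$$V=M_{ab}M^{ab}-\tfrac12\mu^2,\qquad {\rm CS}=3\int_0^1\!dt\;C\,(t\,dC+t^2\Lambda)^2,$$

$$\mathcal R^a(\psi)=\gamma^{abc}\mathcal D_b\psi_c+3M^{ab}\psi_b,\qquad \mathcal D_a=\nabla_a+\mathcal G_a+\mathcal Q_a,$$

$$\mathcal G_a=\tfrac1{288}\big(\gamma_a{}^{bcde}-8\delta_a^b\gamma^{cde}\big)G_{bcde},\qquad \mathcal Q_a=\tfrac12M_{ab}\gamma^b-\tfrac1{12}\mu\gamma_a .$$

Up to conventions, including the sign of $Q$, the bosonic part is the action of [5,6] and $\mathcal D_a$ is the operator of [10]. We now show that *for every $n$ and $Q$ the action is invariant under*

$$\delta e^a=\tfrac12\bar\epsilon\gamma^a\psi,\qquad \delta C_{abc}=-\tfrac32\bar\epsilon\gamma_{[ab}\psi_{c]},\qquad \delta\psi_a=\mathcal D_a\epsilon .\tag{6}$$

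By (4) and (i), exterior derivatives, commutators and partial integrations take their usual form in terms of $\nabla_a$ acting on frame components. There are two new relations, obtained by applying $D$ and $\iota_I$ to the first equation of (4):

$$3R_{a[bcd]}=M_a{}^eG_{ebcd},\qquad \nabla_cM_{ab}=Z_{ac|b}+Z_{bc|a},\tag{7}$$

with $Z_{ab|c}=Q^{IJ}(\iota_I\Omega_{ab})k_{Jc}$.

Write the variation of the bosonic Lagrangian as $(-\mathcal E^{ab}\delta g_{ab}+\frac16\mathcal E^{abc}\delta C_{abc}){\rm vol}$. Besides the expressions of the massless theory, $\mathcal E^{ab}$ contains $\frac12V\eta^{ab}+2M^{ac}M_c{}^b-\mu M^{ab}$. Similarly $\mathcal E^{abc}$ contains $6Z^{[ab|c]}$, which comes from $\delta R^{ab}=\{\delta C,\Omega^{ab}\}$. We claim that

$$\mathcal R^a(\mathcal D\epsilon)=\tfrac12\mathcal E^{ab}\gamma_b\epsilon+\tfrac18\mathcal E^{abc}\gamma_{bc}\epsilon .\tag{8}$$

For $Q=0$ this is the supersymmetry identity of 11D supergravity [16]. Its proof uses only the Clifford algebra, $\nabla_{[a}G_{bcde]}=0$ and the cyclic identity of the curvature. So we need only check three kinds of extra terms.

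*Terms in $Z$.* By (7), the traces of $Z$ cancel in
$$\gamma^{abc}\nabla_b\mathcal Q_c=\tfrac12\gamma^{bc}\big(Z^a{}_{b|c}-Z_{bc|}{}^a\big).$$
Since $\epsilon$ is invariant, $3M^{ab}\nabla_b\epsilon=\frac34Z_{bc|}{}^a\gamma^{bc}\epsilon$. The sum is $\frac34Z^{[ab|c]}\gamma_{bc}\epsilon$, as required.

*Terms in $M^2$.* The torus orbits are spacelike, so we can choose a frame in which $M^a{}_b$ is diagonal, with entries $\mu_a$. Then $\mathcal Q_a=u_a\gamma_a$ with $u_a=\mu_a/2-\mu/12$. For fixed distinct indices $\gamma^{abc}\gamma_b\gamma_c=-\gamma^a$. These terms therefore give
$$\gamma^a\Big(3\mu_au_a-\sum_{b\ne c;\ b,c\ne a}u_bu_c\Big)=\gamma^a\big(\tfrac14V+\mu_a^2-\tfrac12\mu\mu_a\big),$$
again as required.

*Terms in $MG$.* By linearity we may take $G$ to be a monomial with a set $S$ of four indices. Then
$$\mathcal G_b=g_b\,\gamma_b\gamma(G),\qquad g_b=-\tfrac16\ \ (b\in S),\qquad g_b=\tfrac1{12}\ \ (b\notin S).\tag{9}$$
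Put $\mu_S=\sum_{b\in S}\mu_b$. There are three contributions, with the following coefficients of $\gamma^a\gamma(G)$.

| | $a\in S$ | $a\notin S$ |
|---|---|---|
| $\gamma^{abc}(\mathcal G_b\mathcal Q_c+\mathcal Q_b\mathcal G_c)$ | $0$ | $-\frac14(\mu_S+\mu_a)$ |
| $3M^{ab}\mathcal G_b$ | $-\frac12\mu_a$ | $\frac14\mu_a$ |
| $\frac18\gamma^{abc}\gamma^{de}R_{debc}$ | $\frac12\mu_a$ | $\frac14\mu_S$ |

The first row is $(\frac13+2g_a)\sum_{c\notin S,\,c\ne a}u_c$. The last row follows from (7), which violates the cyclic identity only for four distinct indices. Both columns add to zero, which proves (8).

The matrix $\gamma^{abc}\mathcal Q_b$ has rank two and is antisymmetric in $a,c$, while $M^{ab}$ is symmetric. Hence $\mathcal R$ is a symmetric operator, as in the massless theory, and

$$\delta(-\bar\psi_a\mathcal R^a)=-2\bar\psi_a\mathcal R^a(\mathcal D\epsilon)-\nabla_b\big(\delta\bar\psi_a\gamma^{abc}\psi_c\big).\tag{10}$$

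By (8), the first term cancels the bosonic variation pointwise. This proves the invariance.

### 2.2 The coupled action

Let $W$ be a timelike invariant hypersurface which divides spacetime $Y$ into $Y_-$ and $Y_+$. The unit normal $e^r$ points into $Y_+$, and ${\rm vol}=e^r\,{\rm vol}_W$. Indices $i,j,l$ are tangent to $W$. We write $[X]=X_+-X_-$ for a jump, so that $\int_Yd\alpha=-\int_W[\alpha]$.

An M-9-brane with charge $q$ and isometry direction $k=p^Ik_I$, with $p^I$ constant, is a wall with

$$[Q^{IJ}]=q\,p^Ip^J .\tag{11}$$

The matrix $Q_-$ is arbitrary. We require the pull-backs of $g$ and $C$ to $W$ to be continuous, and define
$$K=\iota_kC,\qquad A=k^\flat/|k|^2,\qquad \Delta=\sqrt{\det\big(\delta^i_j+K^i{}_j/|k|\big)},$$
where $k^\flat=g(k,\cdot)$. We work on the connected domain $\Delta>0$ that contains $K=0$.

Under (3) the pull-backs acquire jumps $[\delta e^a]=q\,k^a\iota_k\chi$ and $[\delta C]=qK\iota_k\chi$. So the gluing is preserved precisely when $\iota_k\chi=0$ on $W$. The missing parameter is a 1-form $b$ with $\iota_kb=0$. It is the worldvolume vector, and we are working in the gauge $b=0$.

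To leave this gauge, one imposes the gluing and evaluates the action on gauge-transformed fields, in the usual Stückelberg way. For $n=1$, taking $\chi=b\,dz$ with $k=\partial_z$ gives $K=db+\iota_kC$ and $[A]=qb$. The equation of motion of $b$ is then a Noether identity consequence of the other equations.

The obstruction to gauge invariance is the Chern-Simons term. On $W$ we have $[G]=[\Lambda]=\frac12qK^2$, so its boundary variations from the two sides do not cancel. Our observation is that a single local term cancels them exactly. Define the extrinsic curvature by $\Omega_{ir}=\sigma_{ij}e^j$ on $W$. It is symmetric because $De^r$ pulls back to zero, and we write $\sigma$ for its trace. The action is

$$S=\int_{Y_-}\!L_{Q_-}+\int_{Y_+}\!L_{Q_+}+\int_W\big(-2[\sigma]+\bar\psi_{+i}\gamma^{irj}\psi_{-j}\big){\rm vol}_W+S_{M9},\tag{12}$$

$$\boxed{\,S_{M9}=-|q|\int_W|k|^2\Delta\,{\rm vol}_W-\frac q{24}\int_WA\,C\,K^3 .\,}\tag{13}$$

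The third term of (12) is the Gibbons-Hawking term together with its gravitino partner (compare [17]). Varying $\psi$ leaves $-(\delta\bar\psi_++\delta\bar\psi_-)_i\gamma^{irj}[\psi_j]$ on the wall, so the junction condition for the gravitino is $[\psi_j]=0$.

We now show that *$S$ is gauge invariant for any $Q_-$ and any $q$, without use of field equations*. Partial integration in $t$ and in spacetime gives

$$\delta\,{\rm CS}=3\,\delta C\,G^2+d\big(\delta C\,C\,(2\,dC+\tfrac32\Lambda)\big).$$

So the bulk term $-\frac16{\rm CS}$ leaves $\frac q8\int_W\delta C\,CK^2$ on the wall. By (ii) and $\iota_k\delta A=0$,
$$\delta C\,CK^2=ACK^2\delta K-A\,\delta C\,K^3,\qquad \delta A\,CK^3=\delta A\,AK^4 .$$
When we add the variation of the last term of (13), the terms with a bare $C$ cancel. The total variation of the Chern-Simons and WZ terms is

$$-\tfrac12\int_Y\delta C\,G^2+q\int_W\big(\tfrac16\,\delta C\,AK^3-\tfrac1{24}\,\delta A\,AK^4\big).\tag{14}$$

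Take $\delta C=D\chi$ with $\iota_k\chi=0$ on $W$. Then $K$ and $A$ are covariant on $W$, so by (i) all other terms of $S$ are invariant. The 10-form $\chi K^4$ is annihilated by $\iota_k$, so by (ii)
$$\chi K^4=0\quad\text{on }W.$$

In what follows, $D$ and $G$ may be taken from either side of $W$. From (2) we have $\iota_kG=-DK$ and $\iota_kDA=\{K,A\}$. The first term of (14) is
$$\tfrac12\int_W\chi\,[G^2]=\tfrac q2\int_W\chi K^2G=-\tfrac q6\int_WA\chi\,D(K^3).$$
After a partial integration, it combines with the second term to give
$$-\tfrac q6\int_W\chi\,DA\,K^3=-\tfrac q6\int_WA\chi\{K,A\}K^3=-\tfrac q{24}\int_WA\chi\{K^4,A\}.$$
Adding the last term, with $\delta A=-\{\chi,A\}$, we find

$$\delta S=-\tfrac q{24}\int_WA\,\{\chi K^4,A\}=0 .$$

### 2.3 Junction conditions and local supersymmetry

The bosonic variation of $S$ leaves on the wall the term $\int_W(J^{ij}\delta g_{ij}+\frac16J^{ijl}\delta C_{ijl}){\rm vol}_W$, where

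$$J^{ij}=[\sigma^{ij}-\sigma\eta^{ij}]+\tfrac12\tau^{ij},\qquad J^{ijl}=[G^{rijl}]+\rho^{ijl}.\tag{15}$$

Here $\frac12\tau^{ij}\delta g_{ij}+\frac16\rho^{ijl}\delta C_{ijl}$ is the variation of the first term of (13) plus the wall terms in (14). The junction conditions are $J=0$.

To evaluate them, put $e^z=|k|A$ and ${\rm vol}_W=e^0\cdots e^8e^z$. We first treat the open set of fluxes for which there is a frame with
$$K=|k|\sum_{s=1}^4t_s\,e^{2s-1}e^{2s}.$$
All sources and jumps carry a factor $|k|^2$, which we suppress by setting $|k|=1$. Define
$$w_s=\frac{t_s^2}{1+t_s^2},\qquad w=\sum_sw_s,\qquad t=t_1t_2t_3t_4,\qquad T=|q|\Delta .$$

We display components for the plane $s=1$; the other planes are the same. The non-zero sources are
$$\tau^0{}_0=-T,\quad \tau^1{}_1=\tau^2{}_2=-T(1-w_1),\quad \tau^z{}_z=-T(3-w),\quad \tau^{0z}=-qt,$$
$$\rho^{z12}=-\frac{Tt_1}{1+t_1^2},\qquad \rho^{012}=q\,t_2t_3t_4 .$$
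The conditions $J=0$ then give

$$\begin{aligned}&[\sigma^0{}_0]=\tfrac T6(w-1),&&[\sigma^1{}_1]=[\sigma^2{}_2]=\tfrac T6(w-1-3w_1),\\ &[\sigma^z{}_z]=\tfrac T6(5-2w),&&[\sigma_{0z}]=-\tfrac12qt,\\ &[G_{rz12}]=\frac{Tt_1}{1+t_1^2},&&[G_{r012}]=q\,t_2t_3t_4 .\end{aligned}\tag{16}$$

The remaining jumps follow from (11) and the gluing alone. With $u,v=0,\dots,8$, the relation $[De^a]=qKk^a$ and (4) give, on $W$,

$$[\Omega_{zu}]=\tfrac q2K_{uv}e^v,\quad [\Omega_{uv}]=-\tfrac q2K_{uv}e^z,\quad [G]=\tfrac q2K^2,\quad [M^{ab}]=q\,k^ak^b .\tag{17}$$

None of (16) and (17) depends on $Q_-$.

Let $[\mathcal D_j]_0$ be the jump of the supercovariant derivative computed from (16) and (17). To evaluate it, introduce
$$x_s=t_s\gamma^{2s-1}\gamma^{2s}\gamma^z,\qquad y_s=\frac{x_s}{1+t_s^2},\qquad y=\sum_sy_s .$$
The $x_s$ commute with each other, anticommute with $\gamma^r$, and obey $x_s^2=-t_s^2$. Let $E_p$ be their elementary symmetric polynomials.

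Since $\gamma_{01\cdots8zr}=1$, we have $t\gamma^0\gamma^z\gamma^r=-E_4$ and $t_2t_3t_4\gamma^r\gamma^0\gamma^1\gamma^2=x_2x_3x_4$. So the full jump of the 4-form is
$$\gamma([G])=q(E_2+E_3)+T\gamma^ry .$$
Using (9), the contributions to $12\gamma^j[\mathcal D_j]_0$, with no sum on $j$, are the following.

| from | $j=z$ | $j=0$ | $j=1,2$ |
|---|---|---|---|
| $\mathcal Q$ | $5q$ | $-q$ | $-q$ |
| $\Omega_{il}$ | $-3qE_1$ | $0$ | $3qx_1$ |
| $\sigma$ | $T\gamma^r(5-2w)-3qE_4$ | $T\gamma^r(w-1)+3qE_4$ | $T\gamma^r(w-1-3w_1)$ |
| $\mathcal G$ | $q(E_2+E_3)-2T\gamma^ry$ | $q(E_2-2E_3)+T\gamma^ry$ | $\gamma([G])-3X$ |

Here $X=qx_1(x_2+x_3+x_4)+qx_2x_3x_4+T\gamma^ry_1$ collects the monomials of $[G]$ that contain the indices $1,2$.

Now set
$$E=\prod_s(1-x_s),\qquad N_s=-\frac{x_s}{1-x_s}=w_s-y_s,\qquad N=\sum_sN_s .$$
These satisfy
$$NE=\sum_p(-1)^pp\,E_p,\qquad N_1E=-x_1\prod_{s\ne1}(1-x_s),\qquad \gamma^r(w_s+y_s)=N_s\gamma^r .$$
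With these relations, each column adds up to a multiple of the same matrix:

$$12\gamma^j[\mathcal D_j]_0=c_j\,(qE+T\gamma^r),\tag{18}$$
$$c_z=5-2N,\qquad c_0=N-1,\qquad c_1=c_2=N-1-3N_1 .$$

This matrix is $T\gamma^r(1-\Gamma)$, where in covariant form

$$\Gamma=-\frac{q}{|q|\Delta}\,\gamma^r\sum_{p=0}^4\frac{(-\gamma^z)^p\,\gamma(K^p)}{p!\,|k|^p}.\tag{19}$$

Since $\gamma^rE\gamma^rE=\Delta^2$, we have $\Gamma^2=1$. Both eigenspaces have dimension 16, as they do at $K=0$. The matrix $\Gamma$ is the 11D form of the D-8-brane $\kappa$-symmetry matrix [18].

We have shown that

$$[\mathcal D_j]_0\,(1+\Gamma)=0\tag{20}$$

on an open set of fluxes. The left-hand side is analytic in $K$, so (20) holds on the whole domain, including electric and null fluxes.

We can now state the main result. *Let the pull-backs of $g$, $C$ and $\psi$ be continuous. Let $\epsilon$ be continuous and satisfy $\Gamma\epsilon=\epsilon$ on $W$, and be otherwise arbitrary. Then the variation of (12) under (6) vanishes, exactly in $q$, without use of the bulk equations or of $J=0$.*

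The bulk terms cancel by (8). The total derivative in (10) and the variation of the gravitino wall term each give $-\bar\psi_i\gamma^{irj}[\delta\psi_j]$. Therefore

$$\delta S=\int_W\Big(J^{ij}\delta g_{ij}+\tfrac16J^{ijl}\delta C_{ijl}-2\bar\psi_i\gamma^{irj}[\mathcal D_j]\epsilon\Big){\rm vol}_W .\tag{21}$$

Off shell, $[\sigma^{ij}-\sigma\eta^{ij}]$ and $[G^{rijl}]$ differ from their values in (16) by $J^{ij}$ and $J^{ijl}$. They enter $\mathcal D_j$ through $\frac12\sigma_{jl}\gamma^l\gamma^r$ and (9). Contracting these with $\gamma^{irj}$ gives
$$\gamma^{irj}\big([\mathcal D_j]-[\mathcal D_j]_0\big)=-\tfrac12J^{ij}\gamma_j+\tfrac18J^{ijl}\gamma_{jl}.$$
By (6), this cancels the first two terms of (21). We are left with
$$\delta S=-2\int_W\bar\psi_i\gamma^{irj}[\mathcal D_j]_0\,\epsilon\;{\rm vol}_W,$$
which vanishes by (20).

The variation $\delta\psi_j$ need not be continuous off shell, which is why (12) was defined for discontinuous gravitini. When $J=0$, equation (20) shows that it is continuous.

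The brane action is also unique. *Among Lagrangians that are analytic functions of the pulled-back $g$ and $C$, without derivatives, this supersymmetry determines (13) up to a field-independent constant.* Indeed, the difference of two such Lagrangians must be invariant by itself. Its derivatives with respect to $g$ and $C$, suitably normalized, then obey
$$(X^{ij}\gamma_j+X^{ijl}\gamma_{jl})\epsilon=0\quad\text{whenever }\Gamma\epsilon=\epsilon .$$

At $K=0$ the spinor $\epsilon$ is an arbitrary ten-dimensional Weyl spinor. The two terms have opposite chirality and must vanish separately, which forces $X^{ij}=X^{ijl}=0$. Injectivity of a linear map is an open condition, so the same holds for small $K$. Analyticity then gives it everywhere. In particular, (13) admits no corrections of this type at order $q^2$ or higher.

### 2.4 Exact solutions

The checks made in [8] were that the brane sources the M-9-brane solution and that a parallel test brane feels no force. Both now hold exactly, and for branes with different isometry directions.

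Place branes with charges $q_\nu>0$ and directions $p_\nu$ at positions $\xi_\nu$ along a coordinate $\xi$, so that
$$Q(\xi)=Q_0+\sum_\nu q_\nu\,p_\nu p_\nu^{\sf T}\,\theta(\xi-\xi_\nu).$$
Let $H(\xi)$ be a continuous symmetric matrix with $H'=-2Q(\xi)$, and put $h=\det H$. On an interval where $H$ is positive definite, take $C=0$ and

$$ds^2=h^{1/6}\big(dx^2_{1,9-n}+(H^{-1})_{IJ}\,dz^Idz^J\big)+h^{-1/3}d\xi^2 .\tag{22}$$

Between the branes, these are the domain walls of [19] in 11D form.

Differentiating (22) gives $\sigma_{ij}=M_{ij}-\frac16\mu\,\eta_{ij}$ on each slice. It follows that $\epsilon=h^{1/24}\epsilon_0$, with $\epsilon_0$ constant and $\gamma^r\epsilon_0=-\epsilon_0$, solves $\mathcal D_a\epsilon=0$.

In each slab, a constant change of basis diagonalizes $H$ and $Q$ together. Then $Z^{[ab|c]}=0$, so $\mathcal E^{abc}=0$, and $\mathcal E^{ab}$ is diagonal. Equation (8) now gives $\mathcal E^{ab}=0$.

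At each brane $[\sigma_{ij}]=q_\nu(k_ik_j-\frac16|k|^2\eta_{ij})$, which is (16) at $K=0$, and $\Gamma=-\gamma^r$. So (22) is an exact solution with 16 supersymmetries, for arbitrary positions, charges and directions.

### 2.5 Dimensional reduction and the test brane limit

Take $n=1$, $k=\partial_z$ and $Q_-=m$. Insert
$$ds^2=e^{-2\phi/3}ds_{10}^2+e^{4\phi/3}(dz+C_1)^2,\qquad C=C_3+B\,dz .$$
The bulk becomes Romans' theory, with masses $m$ and $m+q$ on the two sides. Per unit length of $z$, (13) becomes

$$S_{D8}=-|q|\int d^9x\,e^{-\phi}\sqrt{-\det(g+B)}+\frac q{24}\int(C_3-C_1B)B^3 .\tag{23}$$

This is the action of a back-reacting D-8-brane in the gauge $b=0$.

It remains to recover the test brane action. Evaluate the bosonic part of (12) on a smooth solution of the theory with mass $m$, and expand in $q$. The background is stationary, so corrections to the fields first contribute at order $q^2$. The first-order term is $S_{M9}+q\int_{Y_+}\partial_mL$.

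Put $F=DA=dA+mK$. Using $\partial_mR^{ab}=K\iota_k\Omega^{ab}$ at fixed $\Omega$, and $\iota_k\Omega_{ab}\,e^ae^b=-Dk^\flat$, we find
$$-\partial_mL=m|k|^4{\rm vol}+|k|^2K\,{*F}+\tfrac12K^2{*G}+\tfrac18K^2C\,dC+\tfrac m{20}CK^4 .$$
By (ii),
$$K^2C\,dC=AK^3dC+ACK^2dK,\qquad CK^4=AK^5,\qquad dA\,CK^3=A\,dA\,K^4 .$$
Hence the last two terms of $-\partial_mL$ equal
$$\tfrac16AGK^3-\tfrac1{24}AFK^4+\tfrac m{120}AK^5+\tfrac1{24}\,d(ACK^3).$$

The total derivative cancels the WZ term of (13), and the first-order action is

$$S^{(1)}=-|q|\int_W|k|^2\Delta\,{\rm vol}_W-q\int_{Y_+}A\,\big(\mathbf F\,e^K\big)_{10}.\tag{24}$$

Here $\mathbf F$ is the sum of the forms
$$F_0=m,\qquad F_2=-F,\qquad F_4=G-A\,\iota_kG,$$
$$F_6=\iota_k{*G},\qquad F_8=|k|^2\iota_k{*F},\qquad F_{10}=m|k|^4\iota_k{\rm vol}.$$

These are the Ramond-Ramond field strengths of Romans' theory and their Hodge duals. On shell they obey $d\mathbf F=-dK\,\mathbf F$ [12]. Restoring $b$ replaces $K$ by $db+\iota_kC$.

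The last term of (24) is therefore the standard D-8-brane WZ term, including $m\,b\,(db)^4/5!$ [20], written as an integral over a region bounded by the brane. The 11D form of that term is the action of [8]. The dual potentials used there appear when one writes the bulk integral in (24) as a boundary integral.

## 3. Summary and discussion

We have constructed the action (12) of an M-9-brane of finite tension coupled to the massive 11D theory, for any mass matrix. In the gauge $b=0$ its WZ term is the single term $ACK^3$, and no dual potential or duality relation is needed.

The action is gauge invariant off shell. It has 32 local supersymmetries in the bulk, which we proved for every $Q$, and 16 on the brane, for arbitrary worldvolume flux. These supersymmetries fix the brane action to all orders in the tension. The M-9-brane action of [7,8] is the bosonic term linear in the tension, for $n=1$.

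Our supersymmetry proof does not cover four-fermion terms. We have also left out derivative corrections, such as curvature couplings, and global questions such as the quantization of $Q$. We have not extended the reduction to the NS-9A-brane [8] beyond the test brane limit.

Finally, the isometry is still an assumption of the framework. The solutions (22) do show that any positive semidefinite $Q$ can be reached from massless 11D supergravity by crossing at most $n$ M-9-branes. In this sense the massive theories describe the regions between such branes.
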